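# The inducibility of twelve 6-vertex graphs without flag algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodnár, Gao, León, Liu, Pikhurko and Sun used computer-generated flag algebra certificates to determine the inducibility constants of 36 six-vertex graphs, 30 of them for the first time. We give self-contained, computer-free proofs for twelve of these graphs, including nine of the thirty. In each case we obtain the constant, the unique limit construction and perfect stability. This is a partial simplification: we do not reprove the whole of their result.

## 1. Introduction

Let $p(F,G)$ be the proportion of $v(F)$-subsets of $V(G)$ that induce a copy of $F$, and let $p(F,n)$ be its maximum over all $n$-vertex graphs $G$. The *inducibility constant* of $F$, introduced by Pippenger and Golumbic [10], is $\lambda_F:=\lim_{n\to\infty}p(F,n)$.

When $F$ or its complement is complete partite, symmetrisation reduces the problem to maximising a polynomial [3], and often gives stability too [7]. For other small graphs, exact results have mostly come from Razborov's flag algebras [11]. Bodnár, Gao, León, Liu, Pikhurko and Sun [1] applied this method to the 78 complementary pairs of 6-vertex graphs. Their main result [1, Table 1] gives the constant and the extremal structure in 36 cases. It rests on semidefinite certificates that are found and checked by computer.

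We reprove twelve of these cases by direct counting. Table 1 keeps the numbering of [1]. The terms used are defined in Section 2, and $K_1^\circ$ is a vertex with a loop. Put
$$M:=\max_{0\le d\le 1}\big(d^5(1-d)+d(1-d)^5\big)=\frac{5\sqrt{10}-14}{27}=0.06708\ldots,$$
and let $\alpha=0.16776\ldots$ be the maximiser below $1/2$.

**Table 1.** The cases proved here; $t_*$ is the limiting embedding density of $F_i$ in $B(\mathbf x)$.

| $i$ | $F_i$ | $B$ | $\mathbf x$ | $t_*$ | $\lambda_{F_i}$ |
|---|---|---|---|---|---|
| 6 | $K_3\sqcup3K_1$ | $K_1^\circ\sqcup K_1$ | uniform | $1/64$ | $5/16$ |
| 8 | $3K_2$ | $3K_1^\circ$ | uniform | $2/243$ | $10/81$ |
| 12 | $K_{1,3}\sqcup K_2$ | $K_2\sqcup K_1^\circ$ | uniform | $2/729$ | $40/243$ |
| 15 | $2P_3$ | $2K_2$ | uniform | $1/512$ | $45/256$ |
| 17 | $K_3\sqcup K_2\sqcup K_1$ | $3K_1^\circ$ | uniform | $2/243$ | $40/81$ |
| 28 | $P_3\sqcup K_3$ | $K_2\sqcup K_1^\circ$ | $(\frac14,\frac14,\frac12)$ | $1/256$ | $15/64$ |
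| 31 | $C_4\sqcup K_2$ | $K_2\sqcup K_1^\circ$ | uniform | $2/729$ | $10/81$ |
| 36 | $K_{2,3}\sqcup K_1$ | $2K_2$ | $\frac12(\alpha,\alpha,1-\alpha,1-\alpha)$ | $M/16$ | $15M/4$ |
| 37 | $K_4\sqcup2K_1$ | $K_1^\circ\sqcup K_1$ | $(\frac23,\frac13)$ | $16/729$ | $80/243$ |
| 53 | $2K_3$ | $2K_1^\circ$ | uniform | $1/32$ | $5/16$ |
| 56 | $K_4\sqcup K_2$ | $2K_1^\circ$ | uniform | $1/32$ | $15/32$ |
| 69 | $C_5$ with a non-adjacent twin added | $C_5$ | uniform | $2/3125$ | $72/625$ |

**Theorem 1.1.** *For each row of Table 1, the following hold with $F=F_i$.*

(a) *The constant $\lambda_F$ has the stated value.*

(b) *Every almost extremal graph is close to $B(\mathbf x)$. In particular, $\mathbf x$ is the only optimal vector of part ratios, up to automorphisms of $B$.*

(c) *The problem is perfectly $B$-stable.*

Rows 8, 53 and 56 already had computer-free proofs [2, 3, 7, 10]. As far as we know, the only earlier proofs for the other nine rows are those of [1].

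Theorem 1.1 falls short of the full result of [1]. Of its other 24 cases, $F_0$ is trivial, and $F_3$ and $F_{32}$ are treated in [3, 7, 8, 12]. The remaining 21, which include the four with quasirandom constructions, still depend on the certificates.

Our main tool is to weight a tuple by the probability that a greedy random process produces it. This idea is due to Král', Norin and Volec [6], and was developed by Grzesik and Kielak [5]. Section 3.3 follows their argument closely. The addition here is to sample only a small part of $F$, in a way that loses nothing on the extremal construction. Section 3.4 cuts out the neighbourhood of a well-chosen edge, in the spirit of Chao and Dong [4]. Lemma 2.4 is a version of the stability criteria in [7, 9], and Section 3.5 uses symmetrisation as in [3, 7].

## 2. Preliminaries

A *pattern* $B$ is a graph in which loops are allowed. A *blowup* of $B$ replaces looped vertices by cliques, other vertices by independent sets, and edges by complete bipartite graphs. We write $B(\mathbf x)$ for a blowup with part ratios $\mathbf x+o(1)$.

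Throughout, $G$ has $n\to\infty$ vertices. It is *almost extremal* if $p(F,G)=\lambda_F+o(1)$. Two graphs are *close* if they become isomorphic after $o(n^2)$ edits. The problem is *perfectly $B$-stable* if, for some $C$, every graph $G$ of order $n\ge C$ is within $C(p(F,n)-p(F,G))n^2$ edits of a blowup of $B$.

Sizes and degrees are divided by $n$, and an integral over $k$-tuples is the sum divided by $n^k$. Let $t=t(F,G)$ be the measure of the set of embeddings of $F$ into $G$ as an induced subgraph. Then $p(F,G)=720\,t/|\mathrm{aut}(F)|+o(1)$. The values $t_*$ in Table 1 are direct counts, so (a) amounts to the bound $t\le t_*+o(1)$.

The last sentence of (b) follows from the first. Indeed, distinct vertices of $B$ have distinct neighbourhoods, so if $B(\mathbf y)$ is close to $B(\mathbf x)$ then their parts correspond under an automorphism of $B$.

### 2.1. Sampling

Edges are ordered pairs whenever we sample them or integrate over them. Let $D(X)$ be the set of vertices with no neighbour in $X$.

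The *profile* of an edge $e=uv$ in a set $U\supseteq\{u,v\}$ is $(a,b,c)$, where $a$, $b$, $c$ measure the vertices of $U$ adjacent to $u$ only, to $v$ only, and to both. Let
$$\delta_U(e):=\frac{2(a+c)(b+c)}{a+b+2c}\le\frac{a+b+2c}2$$
be the harmonic mean of the two degrees in $U$. We omit $U$ when $U=V(G)$.

To choose a *random edge of $G[U]$*, take a uniform vertex of $U$, then a uniform neighbour in $U$ (failing if there is none), and order the pair at random. The density of $e$ is $1/(|U|\delta_U(e))$. Hence
$$\int_{e\in E(G[U])}\frac1{\delta_U(e)}\le|U|.\tag{1}$$

Fix an edge of one of the graphs $H$ below. Averaged over the two orientations of $e$, the extensions of $e$ to an embedding of $H$ into $G[U]$ have measure at most $\varphi_H$.

**Lemma 2.1.** *With $x:=a+b+c$ and $\gamma:=c/x$, the following bounds hold. In the columns for $P_3$ and $K_{1,3}$, equality with $\gamma=0$ requires $a=b$.*

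| $H$ | $K_2$ | $P_3$ | $K_3$ | $K_4$ | $K_{1,3}$ or $C_4$ |
|---|---|---|---|---|---|
| $\varphi_H$ | $1$ | $\frac{a+b}2$ | $c$ | $c^2$ | $\frac{a^2+b^2}2$ |
| $\delta_U\varphi_H\le$ | $\frac{x(1+\gamma)}2$ | $\frac{x^2(1-\gamma^2)}4$ | $x^2\gamma$ | $x^3\gamma^2$ | $\frac{x^3(1-\gamma^2)}8$ |

*Proof.* All but the last column follow from $\delta_U\le x(1+\gamma)/2$. For the last, put $s:=a+b\le x$. We have $(a+c)(b+c)=x(c+ab/x)$ and $a^2+b^2\le s(s-2ab/x)$. By AM–GM, the product of these is at most $xs(s+2c)^2/8$. Now divide by $s+2c$. If $c=0$, equality forces $ab=s^2/4$. ∎

**Lemma 2.2.** *Let $u:=|U|=\Omega(1)$. Suppose that, with probability $1-o(1)$, a random edge of $G[U]$ has profile $(0,0,u)+o(1)$ in $U$. Then $G[U]$ is close to a clique. If the profile is $(u/2,u/2,0)+o(1)$ instead, then $G[U]$ is close to a balanced complete bipartite graph.*

*Proof.* The first claim is immediate from the degrees. In the second case, almost all degrees are $u/2+o(1)$ and there are $o(n^3)$ triangles. Take a vertex of such degree whose neighbourhood $A$ in $U$ spans $o(n^2)$ edges. The degrees in $A$ force almost all pairs between $A$ and $U\setminus A$ to be edges. The degrees in $U\setminus A$ then leave $o(n^2)$ edges inside it. ∎

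**Lemma 2.3.** *Let $\rho>0$ and $0\le\varphi\le1$ be functions on a set of $k$-tuples, called roots. Suppose that $\int\rho\le1$, $t\le\int\varphi$ and $\varphi\le t_*\rho$. Then $t\le t_*$. If $t=t_*-o(1)$, then the good roots, namely those with $\varphi/\rho\ge t_*-o(1)$, have $\rho$-mass $1-o(1)$ and measure $\Omega(1)$.*

*Proof.* Integrate, and apply Markov's inequality to $t_*-\varphi/\rho$. The last claim holds because $\rho=O(1)$ on good roots. ∎

In our applications, $\rho$ is the density of a random experiment, averaged over relabellings of the root, and $\varphi$ is invariant under these relabellings. So, in an almost extremal graph, the experiment returns a good root with probability $1-o(1)$. Each initial segment of a root is chosen with density at least 1. Thus a set of segments of probability $o(1)$ also has measure $o(1)$.

### 2.2. Perfect stability

Suppose that $\lambda:=\lambda_F$ is attained by $B(\mathbf x)$, with all $x_j>0$. Attach a new vertex to a proportion $\theta_j$ of part $j$, for each $j$. Let $q(\theta)$ be the limiting probability that this vertex and five random others induce $F$. A *row* is the indicator vector of a neighbourhood in $B$. By Lagrange multipliers, $q=\lambda$ at every row. Consider the following conditions.

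(P1) No graph obtained from $F$ by flipping one pair is an induced subgraph of a blowup of $B$. Every pair of vertices of $B(\mathbf x)$ lies in $\Omega(n^4)$ copies of $F$.

(P2) We have $q(\theta)<\lambda$ unless $\theta$ is a row.

**Lemma 2.4.** *Assume (P1) and (P2). If $G$ is close to $B(\mathbf x)$, then some blowup $G_0$ of $B$ differs from $G$ in $O\big((p(F,G_0)-p(F,G))n^2\big)$ pairs. Consequently, (b) implies (c).*

*Proof.* Partition $V(G)$ with ratios $\mathbf x+o(1)$ so that $o(n^2)$ pairs are *wrong*, that is, disagree with the blowup. Let $\theta(v)$ list the proportions of the parts adjacent to $v$. Fix a small $\varepsilon>0$. Let $Y$ consist of the vertices for which $\theta(v)$ is not within $\varepsilon$ of a row in the maximum norm. Move every other vertex to the part whose row it is near, and let $G_0$ be the resulting blowup. Only $o(n)$ vertices are moved or lie in $Y$. Each vertex outside $Y$ is now in at most $2\varepsilon n$ wrong pairs.

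By (P2) and compactness, $G_0$ has $\Omega(|Y|n^5)$ more copies of $F$ meeting $Y$ than $G$ has.

Suppose that $w$ wrong pairs avoid $Y$. Each lies in $\Omega(n^4)$ copies of $F$ in $G_0-Y$, with a constant independent of $\varepsilon$. It lies in only $O(\varepsilon n^4)$ six-sets that avoid $Y$ and contain another wrong pair. By (P1), a six-set with exactly one wrong pair never induces $F$ in $G$. So $G_0$ has $\Omega(wn^4)$ more copies avoiding $Y$. There are at most $|Y|n+w$ wrong pairs, which proves the first claim.

A sequence of counterexamples to (c) with $C\to\infty$ would be almost extremal. Then (b) and the first claim give a contradiction. ∎

**Lemma 2.5.** *If (a) holds for a row of Table 1, then so do (P1) and (P2).*

*Proof.* The second half of (P1) is clear. In $F_{69}$, adding an edge creates a triangle, and deleting one creates an induced $2K_2$. A blowup of $C_5$ contains neither.

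In the other cases, every component of a blowup is complete or complete bipartite. A flip in $F$ that preserves this property either splits off an isolated vertex, or exchanges $P_3$ and $K_3$, or joins $K_1$ to $K_1$ or $K_2$. None of the resulting lists of components fits into $B$. This proves (P1).

For $F=K_h\sqcup(6-h)K_1$ with $h\in\{3,4\}$, condition (P2) follows from
$$q/\lambda=\theta_1^{h-1}(1-\theta_2)^{6-h}+(1-\theta_1)^h(1-\theta_2)^{5-h}.$$

In the other cases, inspection shows that every embedding of a graph $F-v$ into $B(\mathbf x)$ extends to $F$. So $q$ is a positive combination of products in which each $j$ occurs through a power of $\theta_j$ or of $1-\theta_j$, but not both. Lowering the positive exponents to 1 gives a multilinear majorant that equals $q$ at $0/1$ vectors. Any two rows differ in at least two coordinates. It is therefore enough to check that $q(\mathbf 1_S)<\lambda$ whenever $\mathbf 1_S$ is not a row.

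Only embeddings of $F-v$ that miss a part contribute to such a value. The non-zero values are as follows.

- For $F_{12},F_{15},F_{28}$, the vertex $v$ is the centre of a star, $S$ is an edge of $B$, and $q\le2\lambda/3$.
- For $F_{17}$, the vertex $v$ is isolated, $S=\emptyset$, and $q=\lambda/2$.
- For $F_{69}$, the vertex $v$ has no twin, $S$ consists of three consecutive vertices, and $q=2\lambda/3$.
- For $F_{36}$, put $m_1:=\alpha$ and $m_2:=1-\alpha$. A vertex in component $j$ has $\lambda=A_j+I_j$, where $A_j=\frac{25}8m_j^4m_{3-j}$ counts the copies in which it is not isolated and $I_j=\frac58m_{3-j}^5$ counts the rest. The values are $(A_1+A_2)/2$, $I_1$, $I_2$ and $I_1+I_2$. All are below $\lambda$, since $I_2<A_1$. ∎

## 3. Exact results

It remains to prove (a) and (b). Whenever we turn to (b), we assume that $G$ is almost extremal.

### 3.1. Two components without isolated vertices

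**Theorem 3.1.** *Parts (a) and (b) hold for $i\in\{12,15,28,31,53,56\}$.*

*Proof.* Write $F=H\sqcup J$. The roots are the pairs $(e_1,e_2)$ of edges inducing $2K_2$. Let $(a_j,b_j,c_j)$ be the profile of $e_j$ in $D(e_{3-j})$, with associated quantities $x_j,\gamma_j,\delta_j,\varphi_H^j,\varphi_J^j$. Let $y$ measure the vertices with neighbours in both edges, and $r$ those with neighbours in neither. Thus $x_1+x_2+y+r=1$.

Choose a random edge $e_1$ of $G$, and then a random edge $e_2$ of $G[D(e_1)]$. Averaging over the two orders, we apply Lemma 2.3 with
$$2\rho=\frac1{\delta(e_1)(x_2+r)\delta_2}+\frac1{\delta(e_2)(x_1+r)\delta_1},\qquad2\varphi=\varphi_H^1\varphi_J^2+\varphi_H^2\varphi_J^1.$$

Let $\delta_j^+\ge\delta(e_j)$ be the value of $\delta_j$ after $c_j$ is increased by $y$. Choose $j$ to maximise $\omega:=\delta_j^+/\delta_j$. Then
$$\frac\varphi\rho\le\omega N\Psi,\qquad\text{where }N:=2\delta_1\delta_2\varphi,\quad\Psi:=\Big(\frac1{x_1+r}+\frac1{x_2+r}\Big)^{-1}.$$
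Moving the mass $y$ into $c_j$ multiplies $\delta_j$ by $\omega$, does not decrease $\varphi$, and increases $\Psi$. So it suffices to show that $N\Psi\le t_*$ when $y=0$.

Put $\sigma:=x_1+x_2$. Now $\Psi=(1-x_1)(1-x_2)/(1+r)\le(2-\sigma)/4$, and so
$$2x_1^2x_2^2\Psi\le x_1x_2(x_1^2+x_2^2)\Psi\le\frac{\sigma^4}8\cdot\frac{2-\sigma}4\le\frac1{32}.\tag{2}$$
The value $1/32$ is reached only at $x_1=x_2=1/2$. Lemma 2.1 gives the following bounds.

| $F$ | bound on $N$ | equality requires |
|---|---|---|
| $2P_3$ | $x_1^2x_2^2/8$ | $\gamma_1=\gamma_2=0$ |
| $P_3\sqcup K_3$ | $x_1^2x_2^2/4$ | $\{\gamma_1,\gamma_2\}=\{0,1\}$ |
| $2K_3$ | $2x_1^2x_2^2$ | $\gamma_1=\gamma_2=1$ |
| $K_4\sqcup K_2$ | $x_1x_2(x_1^2+x_2^2)$ | $\gamma_1=\gamma_2=1$ |

In the second line we used
$$(1-\gamma_1^2)\gamma_2+(1-\gamma_2^2)\gamma_1=(\gamma_1+\gamma_2)(1-\gamma_1\gamma_2)\le1-\gamma_1^2\gamma_2^2.$$
By (2), these four cases are done.

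For $F_{12}$ and $F_{31}$, Lemma 2.1 gives
$$8N\le x_1x_2(A_1x_1^2+A_2x_2^2),\qquad A_j:=\tfrac12(1-\gamma_j^2)(1+\gamma_{3-j}).$$
By AM–GM,
$$2A_1+A_2=\tfrac14(2+2\gamma_1)(1+\gamma_2)(3-2\gamma_1-\gamma_2)\le2,$$
and likewise $A_1+2A_2\le2$. So $(A_1,A_2)$ is a convex combination of $(0,0)$, $(1,0)$, $(0,1)$ and $(\frac23,\frac23)$.

Assume that $x_1\ge x_2$. At each of these points other than $(1,0)$, inequality (2) bounds $x_1x_2(A_1x_1^2+A_2x_2^2)\Psi$ by $1/48<16/729$. At $(1,0)$, we use $x_2\le\min(x_1,1-x_1)$ to get
$$x_1^3x_2\Psi\le\frac{x_1^4(1-x_1)^2}{1+r}\le\frac{16}{729}.$$
Thus $N\Psi\le2/729$. Equality requires $r=0$, $x_1=2/3$, $\gamma_1=0$ and $\gamma_2=1$. This proves (a).

For (b), compactness shows that the modified parameters of a good root are within $o(1)$ of the equality case. Also $y=o(1)$, since moving $y$ increased $\Psi$ by only $o(1)$. In particular, the profile of either edge determines that of the other, up to $o(1)$.

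For all but a set of edges $e$ of measure $o(1)$, the experiment started at $e$ returns a good root with probability $1-o(1)$. Choose a good root $(e_1,e_2)$ in which both edges have this property. The sets $D(e_1)$ and $D(e_2)$ partition $V(G)$, up to $o(n)$ vertices. There are $o(n^2)$ edges between them, because $y=o(1)$ for good roots. Lemma 2.2, applied to each set, shows that $G$ is close to $B(\mathbf x)$. ∎

### 3.2. Three cliques

**Theorem 3.2.** *Parts (a) and (b) hold for $i\in\{8,17\}$.*

*Proof.* The roots are the independent triples $(v_1,v_2,v_3)$. Choose $v_1$, then $v_2\in D(v_1)$, then $v_3\in D(\{v_1,v_2\})$, each uniformly. Let $x_j$ measure the vertices adjacent to $v_j$ and to neither of the other two. Let $u$ range over the three numbers $3(x_j+x_k)$ with $j<k$. Each is below 3, and $\sum u\le6$.

By convexity, the density averaged over the six orders satisfies
$$\rho\ge\frac16\sum_{j\ne k}\frac1{(1-x_j)(1-x_j-x_k)}\ge\sum_u\frac6{(6-u)(3-u)}.$$
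For both graphs we may take
$$\varphi:=\frac16\sum_{j<k}x_jx_k(x_j+x_k)\le\frac1{648}\sum_uu^3,$$
since $\varphi\ge x_1x_2x_3$. To get $\varphi\le\frac2{243}\rho$, we need $\sum_ug(u)\ge0$, where
$$g(u):=\frac{32}{(6-u)(3-u)}-u^3=4-2u+\frac{(u-2)^2(5u^2+8u-u^3-10)}{(6-u)(3-u)}.$$

On $[1,3)$ the cubic factor is positive. So the sum is non-negative if all $u\ge1$, and it vanishes only if all $u=2$.

On $[0,1]$ we have $g(u)\ge\frac{16}9(1+\frac u2)-u^3\ge\frac53$. On $[1,\frac73]$ we have $g\ge-\frac23$. On $[\frac73,3)$ we have $g>0$, because $u^3(3-u)(6-u)$ is decreasing there and starts below 32. So the sum is at least $\frac13$ if some $u\le1$. This proves (a).

Good roots have $x_j=\frac13+o(1)$ for all $j$. Hence almost all degrees are $\frac13+o(1)$, and $G$ has $o(n^3)$ induced copies of $P_3$. Take a good root whose vertices each lie in $o(n^2)$ of these copies. Then $o(n^2)$ edges leave each of its three neighbourhoods. The degrees force each neighbourhood to be close to a clique. ∎

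### 3.3. The pentagon with a twin

**Theorem 3.3.** *Parts (a) and (b) hold for $i=69$.*

*Proof.* The roots are the labelled induced cycles $v_1\dots v_5$. Choose uniformly, in turn:

- a vertex $v_1$;
- a neighbour $v_2$ of $v_1$;
- a vertex $v_4\in D(\{v_1,v_2\})$;
- a vertex $v_3$ adjacent to $v_2,v_4$ but not to $v_1$;
- a vertex $v_5$ adjacent to $v_1,v_4$ but not to $v_2,v_3$.

Let $n_1,\dots,n_4$ be the sizes of the last four sets of choices, each averaged over the ten labellings of the cycle. By AM–GM, the averaged density satisfies $\rho\ge1/(n_1n_2n_3n_4)$.

Let $z$ measure the vertices whose neighbourhood on the cycle is a non-adjacent pair. We may take $\varphi:=z/5$. A vertex with neighbourhood $S$ on the cycle makes the following contributions.

| $S$ | $\frac52n_1$ | $5n_2$ | $5n_3$ | $5n_4$ | $z$ |
|---|---|---|---|---|---|
| empty | 0 | 5 | 0 | 0 | 0 |
| one vertex | 1/2 | 3 | 0 | 0 | 0 |
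| two, adjacent | 1 | 2 | 0 | 0 | 0 |
| two, non-adjacent | 1 | 1 | 1 | 1 | 1 |
| three, consecutive | 3/2 | 1 | 1 | 1 | 0 |
| three, not consecutive | 3/2 | 0 | 1 | 0 | 0 |
| four | 2 | 0 | 1 | 0 | 0 |
| five | 5/2 | 0 | 0 | 0 | 0 |

Each line sums to at most 5. By AM–GM, the product of the five quantities is at most 1. Thus $\varphi/\rho\le2/3125$, proving (a).

For a good root, all five quantities are $1+o(1)$. So almost every vertex lies in one of the sets $V_j$ of vertices with $S=\{v_{j-1},v_{j+1}\}$. Near equality in the first use of AM–GM shows that the number of choices for $v_4$ hardly depends on the labelling. Hence $|V_j|=\frac15+o(1)$.

It follows that almost all degrees in $G$ are $\frac25+o(1)$, and that $G$ has $o(n^3)$ triangles. Take a good root whose vertices each lie in $o(n^2)$ triangles. Then each $V_{j-1}\cup V_{j+1}$ spans $o(n^2)$ edges. The degrees force almost all pairs between consecutive sets to be edges. ∎

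### 3.4. The graph $K_{2,3}\sqcup K_1$

**Theorem 3.4.** *Parts (a) and (b) hold for $i=36$.*

*Proof.* We may assume that $16t\ge0.067$. Fix an edge of $F$. Let $\Phi(e)$ be the measure of the embeddings that send it to $e$, averaged over the two orientations. If $e$ has profile $(a,b,c)$, then
$$\Phi(e)\le\tfrac12ab(a+b)(1-a-b-c).\tag{3}$$

Let $T(u)$ be the average of $\delta(uv)\Phi(uv)$ over the neighbours $v$ of $u$, with $T(u)=0$ if there are none. Since $\delta(uv)/\deg u+\delta(uv)/\deg v=2$, we have $\int T=\int\Phi=t$.

Choose an edge $e$ maximising $\tau:=\delta(e)\Phi(e)$. Put $D:=D(e)$, $U:=V(G)\setminus D$, $d:=|D|$ and $m:=1-d$. Then $t\le\tau$ and
$$t\le m\tau+\int_DT.\tag{4}$$
For $w\in D$, let $k_w$ be its degree into $U$, and put $K:=\int_D\min(k_w,\frac37)\,dw$. We show that edges between $U$ and $D$ cost more in the first term of (4) than they gain in the second.

*The first term.* Let $e$ have profile $(a,b,c)$. Let $(1-\gamma_w)m$ measure the non-neighbours of $w$ that are adjacent to exactly one end of $e$. Then $m\gamma_w\ge\max(c,k_w)$. Choosing the isolated vertex $w$ first gives
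$$16\tau\le m^4\int_D(1+\gamma_w)(1-\gamma_w)^3\,dw.$$
Define $L\ge0$ by $16\tau=(1-L)m^4d$. We have
$$0.067\le(1-L)m^4d\le0.08192\,(1-L).$$
Hence $L<\frac15$, and $m>\frac23$ because $(\frac23)^4\cdot\frac13<0.067$.

The function $1-(1+\gamma)(1-\gamma)^3=\gamma(2-2\gamma^2+\gamma^3)$ is increasing on $[0,1]$. It is at least $\frac{10}7\gamma$ for $\gamma\le\frac9{14}$. Since $\frac37/m\le\frac9{14}$, we obtain
$$K\le\tfrac7{10}Lmd.\tag{5}$$

*The second term.* Take an edge $uw$ with $u\in U$, $w\in D$ and profile $(a',b',c')$. By (3) and AM–GM,
$$\frac{\delta(uw)\Phi(uw)}{\deg w}\le(a'+c')^2b'(1-a'-b'-c')\le\frac1{64}.$$
Also $T(w)\le\tau<\frac37\cdot\frac1{64}$. So these edges contribute at most $K/64$ to $\int_DT$.

The edges inside $D$ contribute $\int_{E(G[D])}\Phi$. Let $\psi(s):=s^3(1-s)$ for $s\le\frac34$, and extend it as a constant. This function is non-decreasing, $\frac14$-Lipschitz and less than $\frac14\cdot\frac37$. For an edge $ww'$ in $D$, let $s$ measure the vertices of $D$ adjacent to exactly one end. By (3),
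$$8\Phi(ww')\le\psi(s)+\tfrac14\min(k_w,\tfrac37)+\tfrac14\min(k_{w'},\tfrac37).$$
Since $s\le d<\frac13$, we also have
$$\delta_D(ww')\psi(s)\le\tfrac12s(2d-s)\cdot s^2(1-s)\le\tfrac12d^4m.\tag{6}$$
By (1), these edges contribute at most $(d^5m+dK)/16$.

*Conclusion.* Substituting into (4) and using (5), we get
$$16t\le(1-L)P+LR,\qquad P:=m^5d+md^5,\quad R:=md^5+\tfrac7{10}md\big(d+\tfrac14\big).$$
As a function of $d\in[0,\frac13]$, $R$ is increasing, with $R(\frac14)<0.0664$ and $R(\frac13)<0.094$. Writing $z:=md$, we have $P=z(1-4z+2z^2)$. So $P$ increases up to $d=\alpha$ and then decreases.

If $d\ge\frac14$, then $P\le P(\frac14)<0.0601$. This gives $16t<\frac45\cdot0.0601+\frac15\cdot0.094<0.067$, a contradiction. Thus $d<\frac14$ and
$$16t\le(1-L)M+0.0664L\le M,$$
which proves (a).

If $G$ is almost extremal, then $L=o(1)$ and $d=\alpha+o(1)$. By (5), there are $o(n^2)$ edges between $U$ and $D$. Since $8\tau\le\delta(e)(m-c)^3d$, the profile of $e$ is $(m/2,m/2,0)+o(1)$. The same argument applies to every edge with $\delta\Phi\ge\tau-o(1)$.

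Near equality in (4) shows that a random edge of $G[U]$ is such an edge with probability $1-o(1)$. Near equality in (1) and (6) shows that a random edge of $G[D]$ has profile $(d/2,d/2,0)+o(1)$ with probability $1-o(1)$. Apply Lemma 2.2 to $U$ and to $D$. ∎

### 3.5. A clique with isolated vertices

**Theorem 3.5.** *Parts (a) and (b) hold for $i\in\{6,37\}$.*

*Proof.* Let $F=K_h\sqcup(6-h)K_1$. Group the vertices of $G$ by their closed neighbourhoods, and suppose that two classes $X,Y$ are adjacent. Count the copies of $F$ with a given intersection with $V(G)\setminus(X\cup Y)$ and with $k$ further vertices. Let $n_X,n_Y$ be the cardinalities of the classes. The count is either $\binom{n_X+n_Y}k$, or a $0/1$ combination of $\binom{n_X}k$ and $\binom{n_Y}k$.

So the number of copies is convex in $n_X$ when $n_X+n_Y$ is fixed. We can therefore merge the classes, one vertex at a time, without ever decreasing it. Repeating this turns $G$ into a disjoint union of cliques.

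Let these cliques have sizes $x=x_1\ge x_2\ge\cdots$, and put $d:=1-x$ and $S:=\sum_{j\ge2}x_j^2$. Let $I_j$ measure the independent $(6-h)$-tuples outside clique $j$. For $j\ge2$ we have $I_j=A+x_1A'$ and $I_1=A+x_jA'$ for some $A,A'\ge0$. Hence $x_jI_j\le xI_1$, and
$$t\le\sum_jx_j^hI_j\le x^{h-2}(x^2+S)I_1.$$

If $h=4$, then $I_1=d^2-S$. For $x\ge\frac12$, the bound decreases with $S$ and is at most $x^4d^2\le16/729$. For $x\le\frac12$, it is at most $x^2(x^2+d^2)^2/4\le1/64$.

If $h=3$, then $I_1\le(d^2-S)^{3/2}$, by the standard bound on triangles in terms of edges, applied to the complement. For $x\ge\frac9{20}$, we have $3x^2>2d^2$. The bound then decreases with $S$ and is at most $x^3d^3\le1/64$. For $x\le\frac9{20}$, AM–GM bounds it by
$$\tfrac25\big(\tfrac35\big)^{3/2}x(x^2+d^2)^{5/2}.$$
The derivative of this has the sign of $(3x-1)(4x-1)$. Its values at $\frac14$ and $\frac9{20}$ are both below $0.0152<1/64$.

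This proves (a). Near equality requires $x=h/6+o(1)$ and $S=o(1)$, so (b) holds for unions of cliques.

Now let $G$ be any almost extremal graph, and put $\varepsilon:=p(F,n)-p(F,G)$. Choose $\eta=o(1)$ so that every $n$-vertex union of cliques with $F$-density at least $p(F,G)$ is within $\eta n^2$ edits of a fixed copy of $B(\mathbf x)$. Choose $\zeta=o(1)$ with $\varepsilon+\eta+1/n=o(\zeta)$.

Suppose that $G$ is more than $\zeta n^2$ edits from $B(\mathbf x)$. Then the merging process passes through a graph $G'$ at distance $(1+o(1))\zeta n^2$. By Lemmas 2.4 and 2.5, $G'$ is within $O(\varepsilon n^2)$ edits of a blowup with at least as many copies of $F$. This blowup is a union of cliques, so $G'$ is within $O((\varepsilon+\eta)n^2)$ edits of $B(\mathbf x)$, a contradiction. ∎

Theorems 3.1–3.5, together with Lemmas 2.4 and 2.5, prove Theorem 1.1.

## 4. Concluding remarks

Section 3.1 also gives $\lambda_{P_3\sqcup K_2}=5/18$, which was proved by flag algebras in [9]. Here $N=\delta_1\delta_2(\varphi_{P_3}^1+\varphi_{P_3}^2)$ and $\delta_j+\varphi_{P_3}^j\le x_j$. So $N\Psi\le\sigma^3(2-\sigma)/108\le1/108$, and blowups of $2K_3$ attain this value.

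We have no computer-free upper bound in the four quasirandom cases. However, *if one accepts the certificates* in [1, Section 3.3], the uniqueness of the extremal graphon $W$ has a much shorter proof than the one given there.

The matrices for the types $K_2$ and $P_4$ have co-rank one. So the densities in $W$ rooted at these types agree with those of the balanced bipartite graphon of cross-density $p$. Hence $W$ has edge density $p/2$, and the homomorphism densities of $C_4$ and $C_5$ are $p^4/8$ and $0$. Its eigenvalues therefore satisfy $\mu_1\ge p/2$ and
$$\mu_1^5\le\sum_{j\ge2}|\mu_j|^5\le\Big(\sum_{j\ge2}\mu_j^4\Big)^{5/4}\le(p/2)^5.$$
Equality throughout gives $W(x,y)=\frac p2(1-f(x)f(y))$, with $\int f=0$ and $\int f^2=1$. Since $W\ge0$, we have $|f|\le1$, and so $f=\pm1$ almost everywhere. Thus $W$ is that bipartite graphon.
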